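% Claude. Autonomous unpublished manuscript
\input amstex
\documentstyle{amsppt}
\NoBlackBoxes

\define\scrO{\Cal O}
\define\Pee{{\Bbb P}}
\define\Zee{{\Bbb Z}}
\define\Pic{\operatorname{Pic}}
\define\Hom{\operatorname{Hom}}
\define\Ext{\operatorname{Ext}}
\define\Nm{\operatorname{Nm}}
\define\ad{\operatorname{ad}}

\topmatter
\title $SO(3)$-invariants for elliptic surfaces\\
from a single spectral curve
\endtitle
\endtopmatter

\document

\specialhead Introduction.\endspecialhead

Let $S$ be a simply connected elliptic surface whose multiple fibers have multiplicities $2m_1$ and $m_2$, and let $\Delta$ be a divisor of degree $2m_1m_2$ on a fiber $f$. Friedman [7, Theorem 4.1] found the leading coefficient of the Donaldson polynomial of $S$ with $w_2=\Delta \bmod 2$ and $p_1=p$, for $-p\geq 8p_g+4$. Up to a combinatorial factor it is $(2m_1m_2)^{p_g}m_2$. This number is not symmetric in the two multiplicities, which makes it a main step in the smooth classification of elliptic surfaces. We give a short proof of his theorem. It includes the case $p_g=0$ and holds for all $-p\geq 6p_g+5$.

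The proof in [7] follows the method of [5] and [8]. It attaches a spectral curve to every stable bundle, studies these curves on a blown up ruled surface, and fibers an open subset of the moduli space over a linear system. This requires a local analysis along each kind of fiber, and then a counting argument to dispose of singular curves, unstable fibers and the negative section. For many of the details the reader is sent to Chapter 7 of [8]. When $p_g>0$ the theorem also follows from the formula of Fintushel and Stern [4] for the whole Donaldson series. That formula says much more, but it rests on a gluing theorem for rational blowdowns, on the structure theorem of Kronheimer and Mrowka [10], and on the earlier calculation for surfaces without multiple fibers. It does not cover $p_g=0$.

Here we never classify stable bundles. We fix one smooth spectral curve $C$, with $C^2=2n-1$, and $n$ jumping divisors which contain the bundles constructed from $C$. Two Euler characteristics then show that these divisors have no other common point, even in the Uhlenbeck compactification. The first says that a bundle with a different spectral curve can agree with $C$ at no more than $2n-1$ points, whereas the $n$ conditions supply $2n$. The second shows that a bundle with spectral curve $C$ is a direct image, and it treats smooth, nodal and multiple fibers at once. Transversality comes from the vanishing of a single cohomology group, and the $n$ divisors need not be general.

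The spectral construction, the use of jumping divisors, the count of $m_2$ Jacobians and the identification of the $\mu$-class with a multiple of the theta divisor are ideas of [5], [7] and [8]. We prove what we need of them. Using Riemann-Roch to force a map between a known bundle and an unknown one is Mukai's argument for the uniqueness of rigid bundles on a $K3$ surface [12]. That the Euler characteristic should here be an intersection number of spectral curves is suggested by the Fourier-Mukai transform ([2], and [13] for recent work allowing multiple fibers), although we do not use the transform. Our tools are the classical theory of curves and elliptic surfaces, and the foundations of Donaldson theory in [3].

Section 1 constructs $C$ and the associated double cover of $S$. Section 2 obtains from it a compact family of stable bundles. Section 3, the heart of the paper, shows that this family is a transverse intersection of jumping divisors. Section 4 states Friedman's theorem and deduces it.

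\specialhead 1. A bisection and its double cover.\endspecialhead

Our setting is that of [7]. Thus $S\to\Pee^1$ is a simply connected, relatively minimal, projective elliptic surface with multiple fibers $2m_1F_1$ and $m_2F_2$, where $\gcd(2m_1,m_2)=1$. The $F_i$ are smooth, and the remaining singular fibers are irreducible with one node. We call a fiber {\sl ordinary\/} if it is smooth and is not supported on $F_1$ or $F_2$. A divisor is {\sl vertical\/} if it is supported on fibers. Line bundles will often be written additively.

Put $e=m_1m_2$ and $\chi_S=\chi(\scrO_S)=p_g+1$. The vertical classes form a subgroup $\Zee\kappa$ of $\Pic S$, with
$$f=2e\kappa,\qquad F_1=m_2\kappa,\qquad F_2=2m_1\kappa,\qquad K_S=\chi_Sf-F_1-F_2.$$
We are given a divisor $\Delta$ with $\Delta\cdot\kappa=1$ and an integer $p\equiv\Delta^2 \bmod 4$. Since $\Delta\cdot K_S$ is odd, so is $p$. Define integers $d$, $n$, $g$ by
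$$d=-p-3\chi_S,\qquad 2n=d-p_g,\qquad g=d-n=n+p_g.$$
Then
$$-p=2n-1+4\chi_S=2g+1+2\chi_S.\tag 1$$
We assume throughout that $-p\geq 6p_g+5$, or equivalently that $n\geq p_g+1$.

Let $J\to\Pee^1$ be the relatively minimal model of $\Pic^e$ of the generic fiber of $S$. Over an ordinary fiber, its points are the line bundles of degree $e$ on that fiber. Its class in the Weil-Ch\^atelet group is $e$ times that of $S$. Recall that a fiber of the minimal model of a genus one curve has the Kodaira type of the corresponding fiber of the Jacobian, with multiplicity equal to the order of the local Weil-Ch\^atelet class [11, Theorem 6.6]. Hence $J$ has irreducible fibers, $\chi(\scrO_J)=\chi_S$, and the only multiple fiber is a double fiber $2\Phi$ over the same point as $F_1$. Writing $f$ for the fiber class on $J$ as well, we have $f=2\Phi$ and $K_J=(2p_g-1)\Phi$.

\proclaim{Lemma 1.1} There is a smooth irreducible bisection $C\subset J$ of genus $g$, with $C^2=2n-1$, such that:
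\roster
\item"{(i)}" The two points of $C$ over a general fiber $f$ of $S$ are line bundles with product $\scrO_f(\Delta)$.
\item"{(ii)}" The map $C\to\Pee^1$ is branched under $F_1$ and under $2g+1$ ordinary fibers.
\endroster
\endproclaim

\demo{Proof} The quotient of the generic fiber of $J$ by $\lambda\mapsto\Delta-\lambda$ has genus zero, so it has a rational point by Tsen's theorem. The closure of the preimage of this point is a divisor $D$ with $D\cdot\Phi=1$. Adding $\Phi$ to $D$ raises the arithmetic genus by one, so after adding an integer multiple of $\Phi$ we may assume that $p_a(D)=g$. Adjunction and Riemann-Roch give $D^2=2n-1$ and $\chi(\scrO_J(D))=n+1$. Every member of $|D|$ satisfies (i).

The bundle $\scrO_J(D)$ has no $H^1$ on any fiber. For $2\Phi$ this holds because the restriction is an extension of two line bundles of degree one on $\Phi$. So its direct image on $\Pee^1$ commutes with base change and has the form $\scrO(k)\oplus\scrO(l)$, with $k\geq l$ and $k+l=n-1$. The class $D-kf$ is effective and meets $\Phi$ once. It is therefore the sum of an integral curve and a nonnegative multiple of $\Phi$, and so $g-2k=p_a(D-kf)\geq0$. Hence
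$$l\geq n-1-g/2=(n-p_g)/2-1\geq-1/2,$$
that is, $l\geq0$.

It follows that every section of $\scrO_J(D)$ over a fiber, or over $\Phi$, extends to $J$. Thus $|D|$ has no base points off $\Phi$, and a general member $C$ meets $\Phi$ transversally in one point. By Bertini's theorem $C$ is smooth. It is irreducible, since it has one horizontal component and this meets every vertical curve. It also meets each of finitely many given nonmultiple fibers of $J$ in two distinct points. Since there are $2g+2$ branch points in all, this gives (ii). \qed\enddemo

Fix such a $C$. Let $T$ be the normalization of $S\times_{\Pee^1}C$, with projections $\nu\colon T\to S$ and $\rho\colon T\to C$ and covering involution $\iota$. Because $F_1$ has even multiplicity, $\nu$ is branched only along the $2g+1$ ordinary fibers in (ii). So $T$ is smooth, the ramification divisor $R$ consists of $2g+1$ smooth fibers of $\rho$, and
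$$\nu_*\scrO_T=\scrO_S\oplus\scrO_S(-G),\qquad G=(g+1)f-m_1F_1.$$
In particular $K_T$ is vertical and $\chi(\scrO_T)=2\chi_S$. The curve $\nu^{-1}(F_1)$ is smooth and connected, and supports a fiber of multiplicity $m_1$. The two components of $\nu^{-1}(F_2)$ support fibers of multiplicity $m_2$. All fibers of $\rho$ are irreducible, so every vertical divisor on $T$ is numerically a rational multiple of a fiber.

Call a line bundle $L$ on $T$ {\sl tautological\/} if its restriction to $\rho^{-1}(c)$ is the line bundle given by the point $c\in J$, for general $c\in C$. By continuity the same then holds for every $c$ over an ordinary fiber. Tautological bundles exist because the Brauer group of $\Bbb C(C)$ vanishes, again by Tsen's theorem, and they are unique up to vertical divisors. For such an $L$, put
$$M=L-\iota^*L.$$
On a general fiber $M$ is nontrivial of degree zero. Hence no twist of $\pm M$ by a vertical divisor has a section. By (i), $L+\iota^*L-\nu^*\Delta$ is vertical, so $(2L-\nu^*\Delta)^2=M^2$.

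\proclaim{Lemma 1.2} $M^2=2p$.
\endproclaim

\demo{Proof} Let $J'$ be the normalization of $J\times_{\Pee^1}C$. Like $T$, it is a smooth elliptic surface over $C$ with irreducible fibers and $\chi(\scrO_{J'})=2\chi_S$. The preimage of $C$ is a sum of two sections $C_1+C_2$, where $C_1$ is the diagonal. We have $C_i^2=-2\chi_S$ and $(C_1+C_2)^2=2C^2$, so that by (1)
$$(C_1-C_2)^2=-8\chi_S-2(2n-1)=2p.$$

Sending a point $x$ of a general fiber to $\scrO(ex)$ defines a rational map from $T$ to $J'$ of degree $e^2$. Resolve it by morphisms $\sigma\colon\tilde T\to T$ and $\psi\colon\tilde T\to J'$, with $\sigma$ birational, and put $A=\psi^*(C_1-C_2)$ and $A'=e\sigma^*M$. After a choice of origin on the geometric generic fiber, $\psi$ is multiplication by $e$, and so it acts as $e$ on divisor classes of degree zero. Hence $A-A'$ is vertical. By the projection formula, $A$ and $A'$ are both orthogonal to every vertical curve. Therefore $(A-A')\cdot(A+A')=0$, which says that $e^2(C_1-C_2)^2=e^2M^2$. \qed\enddemo

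The comparison of $M$ with $C_1-C_2$ is also made in [7, Lemma 2.5]. It is a case of the principle that such self-intersections compute the canonical height on the Jacobian [9].

\specialhead 2. A family of stable bundles.\endspecialhead

For a rank two bundle $V$ write $p(V)=p_1(\ad V)=c_1(V)^2-4c_2(V)$. An exact sequence $0\to A\to V\to A'\otimes I_Z\to0$ on a surface, with $A$ and $A'$ line bundles and $Z$ finite, gives
$$p(V)=(A-A')^2-4\ell(Z).\tag 2$$

We fix an ample divisor $H$ which is {\sl suitable\/} in the sense of [6]. This means that $\zeta\cdot H$ has the sign of $\zeta\cdot f$ for every divisor class $\zeta\equiv\Delta\bmod 2$ with $\zeta^2\geq p$. Note that $\zeta\cdot f\neq0$, since $\zeta\cdot\kappa$ is odd. By the Hodge index theorem, any ample divisor becomes suitable after adding a large multiple of $f$. Stability will mean slope stability with respect to $H$.

\proclaim{Lemma 2.1} Let $V$ be a rank two bundle on $S$ with $\det V=\Delta$ and $p(V)\geq p$. Then $V$ is not strictly semistable, and it is stable if and only if every rank one subsheaf has degree less than $e$ on $f$.
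\endproclaim

\demo{Proof} If $A\subset V$ is a saturated line bundle, then $\zeta=2A-\Delta$ has $\zeta^2\geq p$ by (2). So $\zeta\cdot H$ is nonzero and has the sign of $A\cdot f-e$. \qed\enddemo

For a line bundle $L$ on $T$, consider the evaluation map $\nu^*\nu_*L\to L\oplus\iota^*L$. Near $R=\{y=0\}$ it sends the basis $1,y$ to $(1,1),(y,-y)$. Thus its determinant has divisor $R$, and there is an exact sequence
$$0\to\iota^*L(-R)\to\nu^*\nu_*L\to L\to0.\tag 3$$
Let $P$ be the set of tautological line bundles $L$ with $\det\nu_*L=\Delta$.

\proclaim{Lemma 2.2} The set $P$ is the union of $m_2$ cosets of $\rho^*\Pic^0C\cong\Pic^0C$. For $L\in P$ the bundle $\nu_*L$ is stable, has $p(\nu_*L)=p$, and determines $L$.
\endproclaim

\demo{Proof} Let $L$ be tautological. By (2), (3) and Lemma 1.2, $2p(\nu_*L)=(M+R)^2=2p$. The class $\det\nu_*L=\Nm L-G$ agrees with $\Delta$ on a general fiber, so it equals $\Delta+j\kappa$ for some $j$. Since $\Delta^2\equiv p\equiv(\Delta+j\kappa)^2\bmod4$, the integer $j$ is even.

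Let $\Lambda\subset\Pic T$ be the group of vertical classes. The norms of the vertical curves are $f$, $2F_1=2m_2\kappa$ and $F_2=2m_1\kappa$, so $\Nm\Lambda=2\Zee\kappa$. Hence $P$ is nonempty, and is a coset of the kernel of $\Nm|\Lambda$. The subgroup $\rho^*\Pic C$ has index $m_1m_2^2$ in $\Lambda$, this being the product of the multiplicities of the fibers of $\rho$. The norm maps this subgroup onto $\Zee f$ with kernel $\rho^*\Pic^0C$, and $\Zee f$ has index $m_1m_2$ in $2\Zee\kappa$. So $\rho^*\Pic^0C$ has index $m_2$ in the kernel of $\Nm|\Lambda$.

On a general fiber $\nu_*L$ is a sum of two line bundles of degree $e$. A rank one subsheaf thus has degree at most $e$ on $f$, and the inequality is strict because $f=2e\kappa$. Stability follows from Lemma 2.1. Finally, there is no nonzero map from $\iota^*L(-R)$ to a tautological bundle, so by (3) $L$ is the only tautological quotient of $\nu^*\nu_*L$. \qed\enddemo

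The next lemma sharpens [7, Lemma 3.6] by a twist, which will give transversality along with smoothness.

\proclaim{Lemma 2.3} If $W=\nu_*L$ with $L\in P$, then $H^2(S;\ad W(-nf))=0$.
\endproclaim

\demo{Proof} Put $N=K_S+nf$. By adjunction and (3),
$$\Hom(W,W\otimes N)=\Hom(\nu^*W,L\otimes\nu^*N)=H^0(\nu^*N)=H^0(N)\oplus H^0(N-G).$$
So $h^0(\ad W\otimes N)=h^0(N-G)$. Now $N-G=(m_1-1)F_1-F_2$. A section of this bundle is a rational function with vertical poles, and hence comes from $\Pee^1$. Its only possible pole is along $F_1$, of order less than $2m_1$, so it is constant. Since it vanishes on $F_2$, it is zero. Now apply Serre duality. \qed\enddemo

\specialhead 3. Intersection of the jumping divisors.\endspecialhead

Choose any $n$ distinct ordinary fibers $f_1,\dots,f_n$ over which $\nu$ is unbranched. The two points of $C$ over $f_i$ are distinct line bundles $\lambda_i$ and $\lambda_i'$ with product $\scrO_{f_i}(\Delta)$. Say that a rank two bundle $V$ with determinant $\Delta$ {\sl jumps at\/} $f_i$ if $\Hom(V|f_i,\lambda_i)\neq0$. For $L\in P$ we have $\nu_*L|f_i=\lambda_i\oplus\lambda_i'$, so $\nu_*L$ jumps at every $f_i$. We shall prove a strong converse.

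\proclaim{Theorem 3.1} Let $V$ be a stable rank two bundle with $\det V=\Delta$ and $p(V)=p+4b$, where $b\geq0$. Suppose that $V$ jumps at $n-b$ or more of the $f_i$, a condition which is vacuous if $b\geq n$. Then $b=0$ and $V\cong\nu_*L$ for some $L\in P$.
\endproclaim

\demo{Proof} {\sl Step 1: a map from $\nu^*V$ to a tautological bundle.} Let $L$ be tautological and put $\Cal E=\nu^*V^\vee\otimes L$. This bundle has degree zero on the fibers of $\rho$. We have $c_1(\Cal E)^2=M^2=2p$ and $p(\Cal E)=2p+8b$. By Riemann-Roch and (1),
$$\chi(\Cal E)=\frac{c_1(\Cal E)^2+p(\Cal E)}4+4\chi_S=p+2b+4\chi_S=1-2(n-b).$$
The restrictions of $\Cal E$ to the two fibers over $f_i$ are $V^\vee\otimes\lambda_i$ and $V^\vee\otimes\lambda_i'$, and these are dual to each other. So if $V$ jumps at $f_i$, both have nonzero $H^1$. Thus the support of $R^1\rho_*\Cal E$ contains at least $2(n-b)$ points. If $\rho_*\Cal E$ were zero, $R^1\rho_*\Cal E$ would be a torsion sheaf of length $-\chi(\Cal E)=2(n-b)-1$, which is impossible.

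Hence $\Cal E$ has a nonzero section over the generic fiber. After changing $L$ by a vertical divisor, we obtain a map $\alpha\colon\nu^*V\to L$ which does not vanish identically on any vertical curve.

\smallskip
{\sl Step 2: $\alpha$ is surjective and $b=0$.} Let $\beta\colon V\to\nu_*L$ be adjoint to $\alpha$. If $\beta$ had rank one, its kernel would have degree less than $e$ on $f$ by Lemma 2.1, and its image would have degree at most $e$. But $V$ has degree $2e$. So $\det\beta$ is nonzero. Its divisor $E$ is effective with $E\cdot f=0$, and hence is vertical.

The map $\alpha$ is surjective off $\nu^{-1}(E)$, so its image is $L\otimes I_Z$ with $Z$ finite. By (2),
$$2p+8b=p(\nu^*V)=(2L-\nu^*\Delta)^2-4\ell(Z)=2p-4\ell(Z).$$
Therefore $b=0$ and $Z=\emptyset$.

\smallskip
{\sl Step 3: $E=0$.} The map $(\alpha,\iota^*\alpha)\colon\nu^*V\to L\oplus\iota^*L$ is $\nu^*\beta$ followed by the evaluation map. Its determinant therefore has divisor $B=R+\nu^*E$. On the scheme $B$, the surjection $\iota^*\alpha$ kills the kernel of the surjection $\alpha$, and so induces an isomorphism $L|B\cong\iota^*L|B$. This gives an exact sequence
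$$0\to M(-B)\to M\to\scrO_B\to0.$$
Vertical twists of $\pm M$ have no sections, so $H^0(M)$, $H^2(M)$ and $H^2(M(-B))$ all vanish. Also $\chi(\scrO_B)=0$, because $B$ is vertical. By Lemma 1.2 and (1),
$$h^0(\scrO_B)=h^1(\scrO_B)\leq h^1(M)=-\chi(M)=-p-2\chi_S=2g+1.$$
But $R$ already consists of $2g+1$ whole fibers. So $B$ has no further connected component, and $B=\rho^*\frak b$ for an effective divisor $\frak b$ on $C$. Then $\deg\frak b\leq h^0(\scrO_B)\leq2g+1$, which forces $B=R$. Hence $E=0$, the map $\beta$ is an isomorphism, and $L\in P$. \qed\enddemo

Let $\frak M$ be the moduli space of stable rank two bundles with $\det V=\Delta$ and $p(V)=p$. The $\bar\partial$-operator of $V^\vee\otimes\lambda_i$ over $f_i$ has index zero. Its determinant is a section $s_i$ of a line bundle on $\frak M$, which vanishes exactly where $V$ jumps at $f_i$.

\proclaim{Corollary 3.2} The map $L\mapsto\nu_*L$ identifies $P$ with the common zero set of $s_1,\dots,s_n$. Along this set $H^2(\ad V)=0$, the space $\frak M$ is smooth of dimension $d$, and the differentials $ds_i$ are independent.
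\endproclaim

\demo{Proof} The map is a bijection by Lemma 2.2 and Theorem 3.1. Let $W=\nu_*L$ with $L\in P$. By Lemma 2.3, $H^2(\ad W)=0$ and the restriction map
$$T_W\frak M=H^1(S;\ad W)\to\bigoplus_{i=1}^nH^1(f_i;\ad W)$$
is onto. Since $\lambda_i\neq\lambda_i'$, the $i$-th summand is the line $H^1(\scrO_{f_i})$ coming from the diagonal endomorphisms of $\lambda_i\oplus\lambda_i'$. The kernel and cokernel of the $i$-th operator at $W$ are the lines $\Hom(\lambda_i,\lambda_i)$ and $\Ext^1(\lambda_i,\lambda_i)$. The derivative of $s_i$ in a direction $u$ is the map between them given by cup product with $u|f_i$. So $ds_i$ is a nonzero multiple of the $i$-th component of the restriction map, and the $ds_i$ are independent. The zero set is thus a complex manifold of dimension $d-n=g$, and the holomorphic bijection from $P$ is an isomorphism. \qed\enddemo

\specialhead 4. The Donaldson polynomial.\endspecialhead

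Let $\gamma$ be the Donaldson polynomial, of degree $d$, for the $SO(3)$-bundle over $S$ with $w_2=\Delta\bmod2$ and $p_1=p$, taken with the complex orientation. When $p_g=0$ we use the suitable chamber, that is, the chamber containing $H$. Let $q$ be the intersection form.

\proclaim{Theorem 4.1} Suppose that $-p\geq6p_g+5$, and write $\gamma=\sum_ia_iq^i\kappa^{d-2i}$. Then $a_i=0$ for $i>n$, and
$$a_n=\frac{d!}{2^nn!}(2m_1m_2)^{p_g}m_2.$$
\endproclaim

Since $p$ is odd, the hypothesis holds whenever $-p\geq2(4p_g+2)$, so this contains Theorem 4.1 of [7]. As there, the statement presupposes the known fact that $\gamma$ is a polynomial in $q$ and $\kappa$ (see [6], [8]). The following form of the result, which contains Theorem 4.2 of [7], does not depend on that fact. Exponents inside $\gamma$ denote repeated arguments.

\proclaim{Theorem 4.2} If $-p\geq6p_g+5$, then for every $\Sigma\in H_2(S)$
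$$\gamma(f^n,\Sigma^g)=m_2\,g!\,(\Sigma\cdot f)^g,$$
and $\gamma(f^m,\Sigma^{d-m})=0$ for $m>n$.
\endproclaim

To deduce Theorem 4.1, evaluate $\gamma$ at $\Delta+tf$. The result is $\sum_ia_i(\Delta^2+4et)^i$. By Theorem 4.2 this polynomial in $t$ has degree $n$ and leading coefficient $\binom dn m_2\,g!\,(2e)^g$. Hence $a_i=0$ for $i>n$ and $(4e)^na_n=m_2(2e)^gd!/n!$. This is the stated formula, since $g-n=p_g$.

For Theorem 4.2 we use the following general facts from [3, Chapters 4--7 and 9], together with Uhlenbeck's compactness theorem. As usual, $\mu(\Sigma)$ is the slant product of $-p_1/4$ of the universal $SO(3)$-bundle with $\Sigma$.
\roster
\item"{(a)}" For a Hodge metric in the class $H$, the irreducible anti-self-dual connections correspond to the stable bundles, and the reducible ones to split strictly semistable bundles. Where $H^2(\ad V)=0$, the anti-self-duality equation is transverse and the correspondence is a local diffeomorphism.
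\item"{(b)}" The section $s_i$ is defined on the space of all irreducible connections modulo gauge, and depends only on the restriction of a connection to $f_i$. Its line bundle has first Chern class $\mu(f)$, by the index theorem for families.
\item"{(c)}" To evaluate $\gamma$ on $d$ surfaces in general position, choose for each of them a generic section of a line bundle representing its $\mu$-class, depending only on the restriction of a connection to a small neighborhood of the surface. The value of $\gamma$ is the signed number of common zeros on the moduli space of a generic metric. No stable range condition is needed, as $w_2\neq0$ and $S$ is simply connected.
\endroster

The next lemma is the usual localization argument, as in [8, Chapter 5].

\proclaim{Lemma 4.3} $\gamma(f^n,\Sigma^g)=\int_P\mu(\Sigma)^g$.
\endproclaim

\demo{Proof} Take neighborhoods of the $f_i$ with disjoint closures. Perturb the Hodge metric, and perturb each $s_i$ among sections which depend only on the restriction to the $i$-th neighborhood. By a {\sl solution\/} we mean an anti-self-dual connection at which all $n$ perturbed sections vanish.

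Consider a sequence of solutions for perturbations tending to zero. A subsequence converges, away from at most $b$ points, to a connection with $p_1=p+4b$ which is anti-self-dual for the Hodge metric. By (a) and Lemma 2.1 the limit is a stable bundle. At least $n-b$ of the closed neighborhoods avoid the $b$ points, and the limit jumps at the corresponding $f_i$. By Theorem 3.1, $b=0$ and the limit lies in $P$.

So for a small perturbation all solutions lie near $P$. By Corollary 3.2 and the implicit function theorem, they form a compact oriented manifold $P'$ isotopic to $P$ in the space of irreducible connections modulo gauge. Choose the perturbation generic, and so small that the metric stays in the chamber of $H$ if $p_g=0$. By (b) and (c), $\gamma(f^n,\Sigma^g)$ counts the common zeros on $P'$ of $g$ generic sections of line bundles with first Chern class $\mu(\Sigma)$. This number is $\int_{P'}\mu(\Sigma)^g=\int_P\mu(\Sigma)^g$. \qed\enddemo

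\proclaim{Lemma 4.4} On each component of $P$, identified with $\Pic^0C$, we have $\mu(\Sigma)=(\Sigma\cdot f)\Theta$, where $\Theta$ is the class of the theta divisor.
\endproclaim

\demo{Proof} A normalized Poincar\'e bundle on $C\times\Pic^0C$ has first Chern class $\delta\in H^1(C)\otimes H^1(\Pic^0C)$, and $\delta^2=-2x\otimes\Theta$, where $x$ is the class of a point of $C$ [1, Chapter VIII, \S2]. The involution of $C$ sends $\delta$ to $-\delta$. Fix $L$ in the given component and tensor it with the pullback of the Poincar\'e bundle to $T\times\Pic^0C$. The direct image $\Cal W$ on $S\times\Pic^0C$ is the family of bundles parametrized by the component. The sequence (3) for this family gives
$$\nu^*p_1(\ad\Cal W)=(M+R+2\rho^*\delta)^2.$$
The part of this class in $H^2(T)\otimes H^2(\Pic^0C)$ is $-8\rho^*x\otimes\Theta=-4\nu^*f\otimes\Theta$. As $\nu^*$ is injective on rational cohomology, the corresponding part of $-p_1(\ad\Cal W)/4$ is $f\otimes\Theta$. \qed\enddemo

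Since $P$ has $m_2$ components and $\Theta^g=g!$, Lemmas 4.3 and 4.4 give the first formula of Theorem 4.2. Its right side does not change when $\Sigma$ is replaced by $\Sigma+tf$. Expanding the left side in powers of $t$ therefore shows that $\gamma(f^m,\Sigma^{d-m})=0$ for $m>n$. Theorems 4.2 and 4.1 are proved. \qed

\Refs
\widestnumber\no{13}

\ref\no 1\by E. Arbarello, M. Cornalba, P. A. Griffiths and J. Harris\book Geometry of Algebraic Curves, Volume I\publ Springer\publaddr New York\yr 1985\endref

\ref\no 2\by T. Bridgeland\paper Fourier-Mukai transforms for elliptic surfaces\jour J. Reine Angew. Math.\vol 498\yr 1998\pages 115--133\endref

\ref\no 3\by S. K. Donaldson and P. B. Kronheimer\book The Geometry of Four-Manifolds\publ Clarendon\publaddr Oxford\yr 1990\endref

\ref\no 4\by R. Fintushel and R. J. Stern\paper Rational blowdowns of smooth $4$-manifolds\jour J. Differential Geom.\vol 46\yr 1997\pages 181--235\endref

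\ref\no 5\by R. Friedman\paper Rank two vector bundles over regular elliptic surfaces\jour Invent. Math.\vol 96\yr 1989\pages 283--332\endref

\ref\no 6\bysame\paper Vector bundles and $SO(3)$-invariants for elliptic surfaces I\paperinfo arXiv:alg-geom/9307002\endref

\ref\no 7\bysame\paper Vector bundles and $SO(3)$-invariants for elliptic surfaces II: The case of even fiber degree\paperinfo arXiv:alg-geom/9307003; the series was published in J. Amer. Math. Soc. {\bf 8} (1995), 29--139\endref

\ref\no 8\by R. Friedman and J. W. Morgan\book Smooth Four-Manifolds and Complex Surfaces\publ Springer\publaddr Berlin\yr 1994\endref

\ref\no 9\by P. Hriljac\paper Heights and Arakelov's intersection theory\jour Amer. J. Math.\vol 107\yr 1985\pages 23--38\endref

\ref\no 10\by P. B. Kronheimer and T. S. Mrowka\paper Embedded surfaces and the structure of Donaldson's polynomial invariants\jour J. Differential Geom.\vol 41\yr 1995\pages 573--734\endref

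\ref\no 11\by Q. Liu, D. Lorenzini and M. Raynaud\paper N\'eron models, Lie algebras, and reduction of curves of genus one\jour Invent. Math.\vol 157\yr 2004\pages 455--518\endref

\ref\no 12\by S. Mukai\paper On the moduli space of bundles on $K3$ surfaces I\inbook Vector Bundles on Algebraic Varieties (Bombay, 1984)\publ Oxford University Press\yr 1987\pages 341--413\endref

\ref\no 13\by K. Yoshioka\paper Stability and Fourier-Mukai transforms on an elliptic surface\paperinfo arXiv:2604.26204\endref

\endRefs
\enddocument
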